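\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Definition}[Theorem]{Definition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\uL}{\underline{\mathfrak{L}}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sV}{\mathsf{V}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ha}{H_\mathrm{a}}
\newcommand{\Heff}{H_\mathrm{eff}}
\newcommand{\Hmc}{H_\mathrm{mc}}
\newcommand{\Aeff}{\cA^\eps_\mathrm{eff}}
\newcommand{\Ahor}{\cA^\eps_\mathrm{hor}}
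\newcommand{\Vb}{V_\mathrm{bend}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\av}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Minimal coupling in quantum waveguides]{A Short Proof of Minimal Coupling in Magnetic Quantum Waveguides}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Haag, Lampart and Teufel that a moderate magnetic field enters the adiabatic Hamiltonian of a generalised quantum waveguide by minimal coupling to an averaged vector potential. The proof compares three coefficients produced by the Leibniz rule. We also derive the approximation of the spectrum from an estimate on quadratic forms, without super-adiabatic expansions. This improves the error at low energies and removes a hypothesis on strong fields.
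\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the magnetic Laplacian on the generalised quantum waveguides of \cite{HLT15}. These are tubes of width $\eps\ll1$ around a submanifold $B\subset\RR^{b+f}$, with a cross-section that may change along $B$. The particle moves either inside the tube, with Dirichlet conditions, or on its surface. The magnetic potential is $\eps^{-\sigma}\cA$, and the field is called moderate for $\sigma=0$ and strong for $\sigma=1$. Let $H$ be the Hamiltonian, multiplied by $\eps^2$. Its compression to the transversal ground state is an operator $\Ha$ on $L^2(B)$, the adiabatic Hamiltonian.

Effective magnetic operators for tubes of fixed cross-section were derived by Krej\v{c}i\v{r}\'ik and Raymond \cite{KR14} and by Bedoya, de Oliveira and Verri \cite{BOV14}. Layers were treated in \cite{KRT15}. The general case is due to Haag, Lampart and Teufel. Their main result \cite[Theorem~4.4]{HLT19} says that for moderate fields
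\begin{equation}\label{eq:intro}
\Ha=\eps^2\uL(m_0,\cA_B+\eps\cA_1)+\lambda_0+\eps^2V_\mathrm{BH}+\eps^2\av{\Vb}_0+\cO(\eps^{2+\alpha})
\end{equation}
at energies of order $\eps^\alpha$ above $\Lambda_0=\inf\lambda_0$, for all $\alpha\in[0,2]$. Here $\uL(m_0,a)$ is the Laplacian on $B$ with an averaged metric $m_0$ and magnetic potential $a$, and $\lambda_0$ is the transversal ground state energy. The field appears only in $\cA_B+\eps\cA_1$. Their proof splits the quadratic form into four parts with the ground state projection, removes a Berry connection by a separate lemma, and expands the parts in turn. The relation between $\Ha$ and $H$ is obtained there from the super-adiabatic theory of \cite{LT17,HL19,Haa16}.

We prove \eqref{eq:intro} under the same hypotheses, without the splitting and without a Berry connection. For \emph{any} connection on $B$, the Leibniz rule expresses $\Ha$ through three fibre integrals. We choose the connection that appears in the answer. What is left of the magnetic potential is then of order $\eps$ and has mean zero to that order, so the three integrals keep their non-magnetic values up to $\cO(\eps^2)$. By time reversal symmetry the error in the metric is even $\cO(\eps^4)$, so that a crude bound on second derivatives suffices. The formula for $\Ha$ is the usual Born--Huang computation. For one particular connection it is \cite[Theorem~5.1]{HLT19}.

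We also replace the super-adiabatic theory, as far as the low-lying spectrum is concerned. One integration by parts shows that the ground state band and its complement are almost orthogonal in the energy scalar product. A small rotation then moves the band onto a space that contains the low spectral subspace of $H$ exactly. This proves \cite[Theorem~3.1]{HLT19}. It also gives the spectral approximation of \cite[Theorem~3.3]{HLT19} with error $\eps^{2+\alpha}$ for all of the spectrum, where the earlier bound was $\eps^{2+\alpha/2}$ except for eigenvalues below the essential spectrum. For strong fields we do not need the assumption made there that $\cA_B$ is exact.

The ingredients of this second argument are known. Krej\v{c}i\v{r}\'ik, Raymond, Royer and Siegl \cite{KRRS18} reduce the dimension by comparing a form with its block diagonal part. Measuring the off-diagonal part in the energy norm is the method of Grubi\v{s}i\'c \cite{Gru06}. Our bound on the spectral subspace is a version of the $\sin\Theta$ theorem of Davis and Kahan \cite{DK70}, see \cite{GV07} for forms. The rotation is that of Sz.-Nagy, as in \cite{LT17} and in the Schrieffer--Wolff transformation \cite{BDL11}.

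The paper is organised as follows. Section~\ref{sec:setting} introduces the operators and the transversal ground state. Section~\ref{sec:adiabatic} compares $H$ with $\Ha$. The main theorem, Theorem~\ref{thm:main}, is proved in Section~\ref{sec:moderate}, and its proof does not use Section~\ref{sec:adiabatic}. Section~\ref{sec:strong} records the formulas for strong fields. We use standard elliptic theory and the min--max principle freely, but no result from the papers on waveguides cited above.

\section{Generalised Quantum Waveguides}\label{sec:setting}

We work in the setting of \cite[Section~2]{HLT19} and include the computations that lead to the operator. Let $c:B\to\RR^{b+f}$ be an embedding of a manifold that is complete in the induced metric $g_B$ and has a tubular neighbourhood $\cT^r$ of radius $r>0$. Let $\pi:M\to B$ be a fibre bundle, embedded fibrewise into the normal vectors of length less than $r$, and let $\nu:M\to\RR^{b+f}$ assign to each point its normal vector. The fibres $M_x\cong F$ are either closures of bounded smooth domains in the normal spaces (the \emph{massive} case) or boundaries of such domains (the \emph{hollow} case). They are connected, which is necessary for the transversal ground state to be simple. The tube is the image of
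\[
\Psi_\eps=c\circ\pi+\eps\nu .
\]

\subsection{The Metric and the Magnetic Potential}

Let $\cW$ be the Weingarten map of $B$ and $(\dd\nu)^\perp$ the component of $\dd\nu$ normal to $B$. The Euclidean metric, multiplied by $\eps^{-2}$, pulls back to
\[
\xi\mapsto\eps^{-2}\bigl|(1-\eps\cW(\nu))\pi_*\xi\bigr|^2+\bigl|(\dd\nu)^\perp\xi\bigr|^2 .
\]
The first term vanishes on $\sV M=\ker\pi_*$. Hence the orthogonal complement $\sH M\cong\pi^*\mathsf{T}B$ of $\sV M$ does not depend on $\eps$, and the metric splits as $\eps^{-2}G^\eps_\mathrm{hor}+g_\sV$. We put $g=\pi^*g_B+g_\sV$.

\begin{Definition}\label{def:bg}
The pair $(M,\cA)$, with $\cA$ a real one-form, is a magnetic quantum waveguide of bounded geometry if
\begin{itemize}
\item $(B,g_B)$ has bounded geometry;
\item $\dd c$, $\nu$ and $\cA|_{\cT^r}$ are bounded with all their derivatives;
\item over geodesic balls of a fixed radius, $(M,g)$ has trivialisations whose differentials and inverse differentials are bounded with all their derivatives, uniformly in the ball.
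\end{itemize}
\end{Definition}

We assume this throughout, and we take $\eps$ small. For functions and tensors, $T=\cO(\eps^k)$ means that $\eps^{-k}T$ and each of its derivatives are bounded uniformly in $\eps$. Horizontal tensors can be integrated over the fibres, giving tensors on $B$. This preserves $\cO(\eps^k)$, as one sees in the trivialisations. From now on metrics act on covectors. We write $G$ for the dual of $G^\eps_\mathrm{hor}$, so that $G=\pi^*g_B+\cO(\eps)$.

For the magnetic potential we use the gauge
\[
\cA^\eps=\Psi_\eps^*\cA-\eps\,\dd\bigl(\cA_{c\circ\pi}(\nu)\bigr).
\]
This is smooth in $\eps$ and equals $\pi^*\cA_B$ at $\eps=0$, where $\cA_B=c^*\cA$. On a vertical vector $\xi$ it takes the value $\eps(\cA_{\Psi_\eps}-\cA_{c\circ\pi})(\dd\nu(\xi))$. By Taylor's theorem,
\[
\cA^\eps=\Ahor+\eps^2\cA_\sV^\eps,\qquad \Ahor=\pi^*\cA_B+\eps\cA_\sH^\eps,\qquad \cA_\sH^\eps=\cA_\sH^0+\cO(\eps),
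\]
with $\cA^\eps_\sH=\cO(1)$ horizontal and $\cA^\eps_\sV=\cO(1)$ vertical.

\subsection{The Operator}

For a symmetric tensor $\mathfrak g$ and a real one-form $a$ on $M$, let $\fL(\mathfrak g,a)$ be the differential operator with quadratic form
\[
\int_M\mathfrak g\bigl(\overline{\nabla^a\Psi},\nabla^a\Psi\bigr)\vol_g,\qquad \nabla^a=\dd+\I a .
\]
The analogous operator on $B$ is $\uL(\mathfrak g,a)$. Let $\rho=1+\cO(\eps)$ be the volume density of $G^\eps_\mathrm{hor}+g_\sV$ relative to $g$. Conjugation with $\rho^{1/2}$ turns the rescaled Laplacian of the tube into
\[
H=\eps^2\fL(G,\eps^{-\sigma}\Ahor)+\fL(g_\sV,\eps^{2-\sigma}\cA^\eps_\sV)+V_\sV+\eps^2V_\sH
\]
on $\cH=L^2(M,\vol_g)$, where
\[
V_\sV=-\rho^{-1/2}\fL(g_\sV,0)\rho^{1/2},\qquad V_\sH=-\rho^{-1/2}\fL(G,0)\rho^{1/2}.
\]
The form domain of $H$ is $\cQ=W^1_0(M)$, and $\dom(H)=W^2(M)\cap\cQ$. The potentials are distributed as in \cite[Section~3]{HLT19}, with $s$ a real parameter:
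\begin{itemize}
\item In the massive case $\rho=\det(1-\eps\cW(\nu))$. The term of first order is linear in $\nu$, hence harmonic on the fibres, so $V_\sV=\cO(\eps^2)$. Put $H^\sV_s=\fL(g_\sV,s\cA^\eps_\sV)$ and $V=\Vb=\eps^{-2}V_\sV+V_\sH$.
\item In the hollow case put $H^\sV_s=\fL(g_\sV,s\cA^\eps_\sV)+V_\sV$, $V=V_\sH$ and $\Vb=-\frac12\fL(\pi^*g_B,0)\ln\rho$.
\end{itemize}
In both cases $V=\cO(1)$, $V=\Vb+\cO(\eps^2)$ and
\begin{equation}\label{eq:H}
H=\eps^2\fL(G,\eps^{-\sigma}\Ahor)+H^\sV_s+\eps^2V,\qquad s=\eps^{2-\sigma}.
\end{equation}

\subsection{The Transversal Ground State}

The operator $H^\sV_s$ acts on each $L^2(M_x)$, with Dirichlet conditions. Let $\lambda_s(x)\le\tilde\lambda_s(x)$ be its two lowest eigenvalues and $P_s(x)$ the projection onto the lowest eigenspace. Let $\phi_0$ be the positive, fibrewise normalised ground state of $H_0^\sV$, and put $\phi_s=P_s\phi_0/\norm{P_s\phi_0}_{L^2(M_x)}$. In the hollow case $\phi_0$ is proportional to $\rho^{1/2}$ on each fibre and $\lambda_0=0$.

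\begin{Lemma}\label{lem:ground}
There is $\gamma>0$ such that $\tilde\lambda_s-\lambda_s\ge\gamma$ and $|\tilde\lambda_s-\tilde\lambda_0|\le C|s|$ for small $|s|$. Moreover $\phi_0$ and $\lambda_0$ are $\cO(1)$, and, uniformly in $\eps$,
\begin{equation}\label{eq:ground}
\phi_s=\phi_0+\cO(s),\qquad |\phi_s|^2=\phi_0^2+\cO(s^2),\qquad \lambda_s=\lambda_0+\cO(s^2).
\end{equation}
\end{Lemma}

\begin{proof}
Use the trivialisations and absorb the volume density. The $H_s^\sV(x)$ become uniformly elliptic self-adjoint operators on $L^2(F)$ with a common domain. Their coefficients are bounded with all derivatives, including those in $x$ and $s$. By the min--max principle the two lowest eigenvalues are bounded and Lipschitz in the coefficients. By the Arzel\`a--Ascoli theorem the operators with $s=0$ lie in a compact set of real Schr\"odinger operators. Each of these has a simple lowest eigenvalue, since $F$ is connected. This proves the first assertion.

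Now $P_s(x)$ is the integral of the resolvent over a circle of radius $\gamma/2$. By elliptic regularity, its derivatives in $(x,s)$ are uniformly bounded on every $W^k(F)$, and $\phi_0(x_0)$ is uniformly bounded in every $W^k(F)$. For $x$ near $x_0$, normalising $P_0(x)\phi_0(x_0)$ gives $\phi_0(x)$. It follows that $\phi_0$, $\phi_s$ and $\lambda_s=\av{\phi_s,H^\sV_s\phi_s}_{L^2(M_x)}$ are bounded with all derivatives, including those in $s$. Complex conjugation turns $H^\sV_s$ into $H^\sV_{-s}$. Thus $\lambda_s$ and $|\phi_s|^2$ are even in $s$, and Taylor's theorem gives \eqref{eq:ground}.
\end{proof}

Write $\phi_\cA$ and $\lambda_\cA$ for the values at $s=\eps^{2-\sigma}$, and set
\[
\Lambda_0=\inf_B\lambda_0,\qquad \Lambda=\inf_B\tilde\lambda_0\ge\Lambda_0+\gamma .
\]
Fibre averages with the weights $\phi_0^2$ and $|\phi_\cA|^2$ are denoted by $\av{\cdot}_0$ and $\av{\cdot}_\cA$. The map $J\psi=\phi_\cA\,\pi^*\psi$ is an isometry $L^2(B)\to\cH$. Both $J$ and $J^*$ are bounded between the Sobolev spaces of equal order, and $\phi_\cA$ vanishes on $\partial M$. So the projection $P=JJ^*$ preserves $\cQ$ and $\dom(H)$. The \emph{adiabatic Hamiltonian} is
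\[
\Ha=J^*HJ,
\]
understood as the operator of the corresponding form on $W^1(B)$. We omit $\pi^*$ where no confusion can arise, and write $\dd_\sH$ for the horizontal part of $\dd$.

\section{Adiabatic Approximation at Low Energies}\label{sec:adiabatic}

In this section $\sigma\in\{0,1\}$. By \eqref{eq:ground} we can fix $\kappa>0$ such that $\Lambda_*=\Lambda_0-\kappa\eps^2$ satisfies $\lambda_\cA+\eps^2V-\Lambda_*\ge\eps^2$. Let $q$ be the form of $H-\Lambda_*$, and $\norm{\Psi}_q=q(\Psi,\Psi)^{1/2}$. With $\nabla^\sH=\dd_\sH+\I\eps^{-\sigma}\Ahor$, equation \eqref{eq:H} gives
\begin{equation}\label{eq:coercive}
\eps\norm{\nabla^\sH\Psi}+\eps\norm{\Psi}\le C\norm{\Psi}_q .
\end{equation}
On $B$ put $\nabla=\dd+\I\eps^{-\sigma}\cA_B$. Then $\nabla^\sH J\psi=\phi_\cA\nabla\psi+\psi\zeta$, where
\[
\zeta=\dd_\sH\phi_\cA+\I\eps^{1-\sigma}\cA^\eps_\sH\phi_\cA=\cO(1).
\]
Consequently
\begin{equation}\label{eq:coerciveB}
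\eps\norm{\nabla\psi}+\eps\norm{\psi}\le C\norm{J\psi}_q .
\end{equation}

\begin{Lemma}\label{lem:angle}
Let $\Theta\in\cQ$ with $P\Theta=0$, and let $\psi\in W^1(B)$. Then, with $\tau=\Lambda-\Lambda_*-C_0\eps$ for a constant $C_0$,
\[
\norm{\Theta}_q^2\ge\tau\norm{\Theta}^2,\qquad |q(\Theta,J\psi)|\le C\eps\norm{\Theta}_q\norm{J\psi}_q .
\]
\end{Lemma}

\begin{proof}
On each fibre $\Theta$ is orthogonal to $\phi_\cA$. The first bound therefore follows from $\tilde\lambda_s\ge\Lambda-C\eps$. For the same reason $H^\sV_s-\Lambda_*$ does not contribute to $q(\Theta,J\psi)$. By density we may take $\psi\in C_0^\infty(B)$. Then
\[
q(\Theta,J\psi)=\eps^2\int_M\overline{\nabla^\sH\Theta}\,(Y_1+Y_2)\vol_g+\eps^2\av{\Theta,VJ\psi},
\]
with the horizontal vector fields
\[
Y_1=\phi_\cA\,(G-g_B)(\nabla\psi,\cdot),\qquad Y_2=\phi_\cA\,g_B(\nabla\psi,\cdot)+\psi\,G(\zeta,\cdot).
\]
The term with $Y_1$ is at most $C\eps^3\norm{\nabla^\sH\Theta}\norm{\nabla\psi}$. In the term with $Y_2$ we integrate by parts, which is allowed since $\Theta\in W^1_0(M)$. The divergence of the horizontal lift of a vector field $Z$ differs from $\dive_{g_B}Z$ by a function bounded by $C|Z|$. Hence
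\[
-\dive_gY_2-\I\eps^{-\sigma}\Ahor(Y_2)=\phi_\cA\nabla^*\nabla\psi+\varrho,\qquad|\varrho|\le C\bigl(|\nabla\psi|+|\psi|\bigr).
\]
The potential $\eps^{-\sigma}\cA_B$ occurs here only within $\nabla$, so $C$ is independent of $\eps$ also for $\sigma=1$. The term $\phi_\cA\nabla^*\nabla\psi$ is orthogonal to $\Theta$. Thus
\[
|q(\Theta,J\psi)|\le C\eps\bigl(\eps\norm{\nabla^\sH\Theta}+\norm{\Theta}\bigr)\bigl(\eps\norm{\nabla\psi}+\eps\norm{\psi}\bigr).
\]
Now use \eqref{eq:coercive}, \eqref{eq:coerciveB} and the first bound, noting that $\tau\ge\gamma/2$.
\end{proof}

\begin{Theorem}\label{thm:exact}
There are constants $K$ and $C$ such that the following holds for $K\eps\le\delta\le\gamma$. There are an orthogonal projection $P^\eps$ and a unitary $U\in\cL(\cH)\cap\cL(\dom(H))$, with $UP=P^\eps U$ and $\norm{U-1}\le C\eps/\delta$, for which the operator $\Heff=J^*U^*HUJ$, defined by its form on $W^1(B)$, satisfies:
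\begin{enumerate}
\item[(i)] $\chi(H)=UJ\chi(\Heff)J^*U^*$ for every bounded Borel function $\chi$ that vanishes on $[\Lambda-\delta,\infty)$;
\item[(ii)] $\pm(\Heff-\Ha)\le C(\eps/\delta)^2(\Ha-\Lambda_*)$ as quadratic forms.
\end{enumerate}
\end{Theorem}

\begin{proof}
Put $n=\eps/\delta\le1/K$ and
\[
T=H-\Lambda_*,\qquad E=\mathbf 1_{(-\infty,\Lambda-\delta)}(H),\qquad X=P^\perp E,\qquad P^\perp=1-P .
\]
On $\ran E$ we have $0<T\le e:=\Lambda-\delta-\Lambda_*$, and $\tau-e\ge\delta/2$ if $K\ge2C_0$. We write $\norm{\cdot}_q$ also for the operator norm on $(\cQ,\norm{\cdot}_q)$. Clearly $\norm{E}_q\le1$, and Lemma~\ref{lem:angle} implies $\norm{P}_q,\norm{P^\perp}_q\le2$. In particular $\norm{X}_q$ is finite.

We first show that $X$ is small. For $\Psi\in\ran E$ we have $\Psi=P\Psi+X\Psi$ and $q(X\Psi,\Psi)=\av{X\Psi,XT\Psi}$. By both parts of Lemma~\ref{lem:angle},
\begin{align*}
\norm{X\Psi}_q^2&=\av{X\Psi,XT\Psi}-q(X\Psi,P\Psi)\\
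&\le\bigl(e\tau^{-1}\norm{X}_q+C\eps\bigr)\norm{\Psi}_q\norm{X\Psi}_q .
\end{align*}
Taking the supremum over $\Psi$ gives $\norm{X}_q\le C\eps\tau/(\tau-e)\le Cn$. Next, we have $\norm{\Psi}_q^2\le\tau\norm{\Psi}^2$ on $\ran E$, and the reverse inequality holds on $P^\perp\cQ$. Hence $\norm{X}\le\norm{X}_q$ and $\norm{X^*}_q\le2\norm{X}$. So $X$ and $X^*$ are $\cO(n)$ in the Banach algebra with norm $\max(\norm{\cdot},\norm{\cdot}_q)$. All error terms below refer to this norm, and power series converge in it for large $K$.

Since $EPE=(1-X^*X)E$, the orthogonal projection onto $\ran PE$ is
\[
Q=PE(1-X^*X)^{-1}EP .
\]
It satisfies $Q\le P$ and $E(P-Q)=0$. Therefore
\[
P^\eps=E+(P-Q)
\]
is an orthogonal projection with $P^\eps\ge E$. From $PE=E-X$ we obtain $D:=P^\eps-P=E-Q=\cO(n)$. For any two orthogonal projections whose difference $D$ has norm less than one, the operator
\[
U=\bigl(1+D(2P-1)\bigr)(1-D^2)^{-1/2}
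\]
is unitary and satisfies $UP=P^\eps U$ \cite[I.\S4.6 and I.\S6.8]{Kat80}. Both $U$ and $U^*$ are $1+\cO(n)$, so they preserve $\cQ$. Moreover $\ran(U-1)\subset\ran D\subset\dom(H)$. By the closed graph theorem, $U$ is bounded on $\dom(H)$.

The map $UJ$ identifies the form of $\Heff$ with the form of $H$ on $P^\eps\cQ$. As $E\le P^\eps$ commutes with $H$, this form is the direct sum of its restrictions to $\ran E$ and to $(P^\eps-E)\cQ$. The second summand is bounded below by $\Lambda-\delta$. This proves (i).

Finally, $(P+D)^2=P+D$ implies $PDP=-PD^2P=\cO(n^2)$. For $\Psi=J\psi$ we therefore have
\[
U\Psi=\Psi+P^\perp D\Psi+\cO(n^2)\Psi .
\]
By Lemma~\ref{lem:angle}, $|q(P^\perp D\Psi,\Psi)|\le C\eps n\norm{\Psi}_q^2$. As $\eps\le\gamma n$, it follows that $\norm{U\Psi}_q^2=(1+\cO(n^2))\norm{\Psi}_q^2$, which is (ii).
\end{proof}

The choice $\delta=\sqrt\eps$ gives \cite[Theorem~3.1]{HLT19}, with one unitary for all orders.

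\begin{Corollary}
Let $\delta=\sqrt\eps$. The spectra of $H$ and $\Heff$ coincide below $\Lambda-\sqrt\eps$. For every $\chi\in C_0^\infty(\RR)$ supported in $(-\infty,\Lambda]$ and every $N$,
\[
\norm{H\chi(H)-UJ\Heff\chi(\Heff)J^*U^*}=\cO(\eps^N).
\]
\end{Corollary}

\begin{proof}
The first claim follows from (i). For the second, apply (i) to the part of $z\chi(z)$ below $\Lambda-\sqrt\eps$. The rest is $\cO(\eps^N)$ in the supremum norm, since $\chi$ vanishes to infinite order at $\Lambda$.
\end{proof}

A fixed $\delta$ gives the comparison with $\Ha$. Let $e_j(\cdot)$ be the $j$-th min--max value, and $e_\infty=\lim_je_j$ the bottom of the essential spectrum.

\begin{Corollary}\label{cor:spec}
Fix $\delta>0$ and let $z\le\Lambda-\delta$. If $z$ belongs to the spectrum of one of $H$ and $\Ha$, its distance from the spectrum of the other is at most $C\eps^2(z-\Lambda_*)$. If $z$ is one of $e_j(H)$ and $e_j(\Ha)$, with $j\le\infty$, then
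\[
|e_j(H)-e_j(\Ha)|\le C\eps^2(z-\Lambda_*).
\]
\end{Corollary}

\begin{proof}
We may assume $\delta\le\gamma$ and apply Theorem~\ref{thm:exact} with $\delta/2$. By (i), it suffices to compare $\Heff$ with $\Ha$. The claim on $e_j$ then follows from (ii) and the min--max principle.

Let $S_1,S_2$ be the positive operators $\Heff-\Lambda_*$ and $\Ha-\Lambda_*$, in either order, and let $\mu=z-\Lambda_*>0$. By (ii),
\[
S_2-\mu=S_1^{1/2}\bigl(1-\mu S_1^{-1}+Z\bigr)S_1^{1/2}
\]
as forms, with $\norm{Z}\le\theta:=C\eps^2$. If $\dist(\mu,\sigma(S_1))>2\theta\mu$, then $|1-\mu S_1^{-1}|\ge2\theta/(1+2\theta)>\theta$. The middle factor is then invertible, and $\mu\notin\sigma(S_2)$.
\end{proof}

For $z\le\Lambda_0+C\eps^\alpha$ and $\alpha\in[0,2]$, all these errors are $\cO(\eps^{2+\alpha})$. The case $j=\infty$ shows that eigenvalues of $\Ha$ in this range, at a distance of order $\eps^\alpha$ below its essential spectrum, correspond to eigenvalues of $H$ below its essential spectrum. This contains \cite[Theorem~3.3]{HLT19} and the spectral part of \cite[Corollary~3.2]{HLT19}. We read the Hausdorff distances of truncated spectra in those statements in the sense of Corollary~\ref{cor:spec}, because a point just below the cut may have its partner just above it.

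\begin{Remark}
The projection $P^\eps$ is built from a spectral projection of $H$. Unlike the construction in \cite{HL19}, it gives no recursion for the higher terms of $\Heff$ and does not apply to excited bands. We also do not reprove the operator norm estimate in \cite[Corollary~3.2]{HLT19}.
\end{Remark}

\section{Moderate Magnetic Fields ($\sigma=0$)}\label{sec:moderate}

We begin with a formula for $\Ha$ that holds for both values of $\sigma$. Let $a$ be any real one-form on $B$ that is bounded with all its derivatives. Put
\[
\beta=\eps^{-\sigma}\Ahor-\pi^*a,\qquad \zeta=\dd_\sH\phi_\cA+\I\beta\phi_\cA .
\]
Define a metric, a complex vector field and a function on $B$ by
\begin{equation}\label{eq:mwu}
m=\int_{M_x}|\phi_\cA|^2G,\qquad w=\int_{M_x}\overline{\phi_\cA}\,G(\zeta,\cdot),\qquad u=\int_{M_x}G(\overline\zeta,\zeta).
\end{equation}

\begin{Lemma}\label{lem:leibniz}
On $W^2(B)$ we have
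\begin{equation}\label{eq:exact}
\Ha=\eps^2\uL(m,a)-2\I\eps^2\nabla^a_{\Im w}+\eps^2\bigl(u-\dive w+\av{V}_\cA\bigr)+\lambda_\cA .
\end{equation}
\end{Lemma}

\begin{proof}
The last two terms of \eqref{eq:H} contribute $\lambda_\cA+\eps^2\av{V}_\cA$. For the first, let $\varphi,\psi\in C_0^\infty(B)$. By the Leibniz rule,
\[
(\dd_\sH+\I\eps^{-\sigma}\Ahor)J\psi=\phi_\cA\nabla^a\psi+\psi\zeta .
\]
Hence $\av{J\varphi,\fL(G,\eps^{-\sigma}\Ahor)J\psi}$ is the integral over $B$ of
\[
m(\overline{\nabla^a\varphi},\nabla^a\psi)+\psi\,\overline{\nabla^a\varphi}(w)+\overline\varphi\,\nabla^a\psi(\overline w)+u\,\overline\varphi\psi .
\]
The middle terms add up to $\dd(\overline\varphi\psi)(w)-2\I\,\overline\varphi\,\nabla^a_{\Im w}\psi$. Integration by parts on $B$ gives \eqref{eq:exact}.
\end{proof}

Let $m_0,w_0,u_0$ be the coefficients \eqref{eq:mwu} for $\cA=0$ and $a=0$, that is, with $\phi_0$ and $\dd_\sH\phi_0$ in place of $\phi_\cA$ and $\zeta$. They are real, so the non-magnetic adiabatic Hamiltonian is
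\begin{equation}\label{eq:nm}
\eps^2\uL(m_0,0)+\lambda_0+\eps^2V_\mathrm{BH}+\eps^2\av{V}_0,\qquad V_\mathrm{BH}:=u_0-\dive w_0 .
\end{equation}
The function $V_\mathrm{BH}$ is the Born--Huang potential of \cite[Section~4]{HLT19}. Its minimally coupled version, with $V$ replaced by $\Vb$, is the operator
\[
\Hmc=\eps^2\uL(m_0,\Aeff)+\lambda_0+\eps^2V_\mathrm{BH}+\eps^2\av{\Vb}_0 ,
\]
where
\[
\Aeff=\cA_B+\eps\cA_1,\qquad \cA_1=\av{\cA^0_\sH}_0 .
\]

\begin{Remark}
The metric $m_0=\av{G}_0$ is the average of the horizontal metric on covectors. This is how $\av{G^\eps_\mathrm{hor}}_0$ is used in the proofs of \cite{HLT19}, although its definition there is displayed on tangent vectors. Dualising after averaging would change it by $\cO(\eps^2)$, and \eqref{eq:nm} would no longer be exact.
\end{Remark}

The energy scales are described by the spaces
\[
K_\alpha(B)=\ran\mathbf 1_{[\Lambda_0,\Lambda_0+C_1\eps^\alpha]}(-\eps^2\Delta_{g_B}+\lambda_0),\qquad\alpha\in[0,2],
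\]
with the norm of $L^2(B)$ and any fixed $C_1>0$. We can now prove \cite[Theorem~4.4]{HLT19}, with the sharper exponent that is noted there after the proof.

\begin{Theorem}\label{thm:main}
Let $(M,\cA)$ be a massive or hollow magnetic quantum waveguide of bounded geometry, and let $\sigma=0$. Then for all $\alpha\in[0,2]$
\[
\norm{\Ha-\Hmc}_{\cL(K_\alpha(B),L^2(B))}\le C\eps^{3+\alpha/2}\le C\eps^{2+\alpha}.
\]
\end{Theorem}

\begin{proof}
Apply Lemma~\ref{lem:leibniz} with $a=\Aeff$. Then $\beta=\eps(\cA^\eps_\sH-\cA_1)$, so
\[
\beta=\cO(\eps),\qquad \av{\beta}_0=\cO(\eps^2).
\]
By \eqref{eq:ground} with $s=\eps^2$, we have $\zeta=\dd_\sH\phi_0+\I\beta\phi_0+\cO(\eps^2)$, and the first two terms are real and imaginary, respectively. Inserting this and \eqref{eq:ground} into \eqref{eq:mwu}, and using $G=g_B+\cO(\eps)$, we get
\begin{align*}
m&=m_0+\cO(\eps^4),\\
w&=w_0+\I\,g_B(\av{\beta}_0,\cdot)+\cO(\eps^2)=w_0+\cO(\eps^2),\\
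u&=u_0+\av{G(\beta,\beta)}_0+\cO(\eps^2)=u_0+\cO(\eps^2).
\end{align*}
Also $\Im w_0=0$, $\lambda_\cA=\lambda_0+\cO(\eps^4)$ and $\av{V}_\cA=\av{\Vb}_0+\cO(\eps^2)$. Hence
\begin{equation}\label{eq:rest}
\Ha-\Hmc=\eps^6\uL(\tilde m,a)+\eps^4\bigl(\I\nabla^a_{\tilde w}+\tilde u\bigr),\qquad \tilde m,\tilde w,\tilde u=\cO(1).
\end{equation}

Let $\psi\in K_\alpha(B)$ have norm one. Since $\lambda_0-\Lambda_0$ is non-negative and bounded, $\norm{\eps\,\dd\psi}^2\le C_1\eps^\alpha$ and $\norm{\eps^2\Delta_{g_B}\psi}\le C$. So $\norm{\psi}_{W^1}\le C\eps^{\alpha/2-1}$ and, by the elliptic estimate on $B$, $\norm{\psi}_{W^2}\le C\eps^{-2}$. Therefore \eqref{eq:rest} gives
\[
\norm{(\Ha-\Hmc)\psi}\le C\eps^6\norm{\psi}_{W^2}+C\eps^4\norm{\psi}_{W^1}\le C\eps^{3+\alpha/2}.\qedhere
\]
\end{proof}

The same remainder can be estimated as a form. This relates $\Hmc$ directly to the Hamiltonian of the waveguide.

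\begin{Corollary}
For $\sigma=0$, Corollary~\ref{cor:spec} holds with $\Hmc$ in place of $\Ha$.
\end{Corollary}

\begin{proof}
By \eqref{eq:rest} and \eqref{eq:coerciveB},
\[
|\av{\psi,(\Ha-\Hmc)\psi}|\le C\eps^4\norm{\psi}_{W^1}^2\le C\eps^2\av{\psi,(\Ha-\Lambda_*)\psi}.
\]
So for fixed $\delta$, Theorem~\ref{thm:exact}(ii) also holds with $\Hmc$. The proof of Corollary~\ref{cor:spec} uses nothing else about $\Ha$.
\end{proof}

\section{Strong Magnetic Fields ($\sigma=1$)}\label{sec:strong}

The formulas for strong fields correspond to two other choices of $a$ in Lemma~\ref{lem:leibniz}. For $a=\eps^{-1}\cA_B+\av{\cA^\eps_\sH}_\cA$ we have $\beta\phi_\cA=P^\perp(\cA_\sH^\eps\phi_\cA)$. Then \eqref{eq:exact} is \cite[Theorem~5.1]{HLT19}, with the magnetic Born--Huang potential $u-\dive w$ and the first-order term $-2\I\nabla^a_{\Im w}$. (The difference $V-\Vb$ of the hollow case is suppressed there.) The second choice gives \cite[Corollary~5.2]{HLT19}.

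\begin{Corollary}
For $\sigma=1$ we have, in $\cL(K_0(B),L^2(B))$,
\[
\Ha=\eps^2\uL\bigl(\av{G}_\cA,\eps^{-1}\Aeff\bigr)+\lambda_0+\cO(\eps^2).
\]
\end{Corollary}

\begin{proof}
Take $a=\eps^{-1}\Aeff$ in \eqref{eq:exact}. Then $\beta=\cO(1)$ and $\av{\beta}_0=\cO(\eps)$. By \eqref{eq:ground} with $s=\eps$, the coefficients $u$ and $w$ are $\cO(1)$, while $\Im w=\cO(\eps)$ and $\lambda_\cA=\lambda_0+\cO(\eps^2)$. The claim follows because $\norm{\eps\nabla^a\psi}\le C\norm{\psi}$ on $K_0(B)$.
\end{proof}

It is suggested in \cite[Section~3]{HLT19} that $\Ha$ would need further terms to reach the accuracy $\eps^{2+\alpha}$ when $\cA_B$ is not exact. Corollary~\ref{cor:spec} shows that no such terms are needed.

\end{document}
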